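# Sharp total variation rates for continuous-state branching processes with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a one-dimensional continuous-state branching process with immigration (CBI process) converges to equilibrium in total variation. We assume neither Grey's condition nor any regularity of the jump measures. Every CBI process with a non-degenerate limit law converges in total variation. It does so exponentially fast if and only if it is subcritical and its large immigration jumps have a moment of some positive order. We find the optimal exponent in all cases, matching upper and lower bounds outside one borderline regime, and exact asymptotics in the critical case. This corrects and extends a theorem of Friesen, Jin, Kremer and Rüdiger.

## 1. Introduction

### 1.1 Setting

Let
$$\phi(\lambda)=b\lambda+\tfrac12\sigma^2\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,m(dz),\qquad 
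\psi(\lambda)=\beta\lambda+\int_0^\infty(1-e^{-\lambda z})\,\nu(dz),$$
where $\beta,\sigma\ge0$ and $\int (z\wedge z^2)\,m(dz)+\int(1\wedge z)\,\nu(dz)<\infty$. The CBI semigroup on $[0,\infty)$ is given by
$$\int e^{-\lambda y}P_t(x,dy)=\exp\Big(-xv_t(\lambda)-\int_0^t\psi(v_s(\lambda))\,ds\Big),\qquad \partial_tv_t=-\phi(v_t),\quad v_0(\lambda)=\lambda .$$

**Standing assumptions.** We assume $b\ge0$, $\phi\not\equiv0$, $\psi\not\equiv 0$, and that the process is not deterministic, that is, $\sigma,m,\nu$ are not all zero.

By a result announced by Pinsky and proved in [13, Theorem 3.20], $P_t(x,\cdot)$ converges weakly to a probability measure $\pi$ if and only if
$$F(\lambda):=\int_0^\lambda\frac{\psi(u)}{\phi(u)}\,du<\infty\qquad(\lambda>0). \tag{E}$$
In that case $\pi$ is the unique invariant law, and its Laplace transform is $e^{-F}$. For $b>0$, (E) is equivalent to $\int_{z>1}\log z\,\nu(dz)<\infty$. *Grey's condition* is $\int_1^\infty du/\phi(u)<\infty$.

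Write $D(P,Q)=\sup_A|P(A)-Q(A)|$ and
$$D_t(x,y)=D(P_t(x,\cdot),P_t(y,\cdot)),\qquad D_t(x)=D(P_t(x,\cdot),\pi).$$

### 1.2 Previous results

* Under Grey's condition, Li and Ma [15] proved $D_t(x,y)\le |x-y|\,v_t(\infty)$ and the strong Feller property. They deduced exponential ergodicity for $b>0$ and $\nu=0$. Li [14] treats general immigration with a finite first moment.

* Friesen, Jin, Kremer and Rüdiger [7, Theorem 5.7] state that Grey's condition, $b>0$ and (E) imply $D_t(x)=O(e^{-bt})$. This is false without a stronger moment assumption; see Example 1.

* Li, Li, Wang and Zhou [11], following Li and Wang [12], prove exponential ergodicity in a more general model with competition. They need a Lyapunov condition, together with either Grey's condition or a uniform overlap of $m$ or $\nu$ with its small translates.

* Chen and Ma [5] drop Grey's condition when $\sigma=0$, $\nu=0$ and $m$ has a non-degenerate density on an interval. For $b>0$ they obtain $D_t(x,y)=O(t^{-1/2})$, and some exponential rate under further regularity. For $b=0$ they obtain $D_t(x,y)\le Ct^{-1/2}(1+|x-y|\int_0^tv_s(1)ds)$. They also give a sufficient condition for the strong Feller property.

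* More is known in the Ornstein–Uhlenbeck case $\phi(\lambda)=b\lambda$. Exponential ergodicity needs no regularity of $\nu$ [9]. Very heavy tails force subexponential rates [6, 3]. For exponentially distributed jumps, the optimal exponent is the minimum of $b$ and the jump rate [1].

### 1.3 New results

Put
$$d=\lim_{\lambda\to\infty}\phi(\lambda)/\lambda\in(0,\infty],\qquad a=\beta/d,\qquad \psi_*=\psi-a\phi .$$
If $d=\infty$, then $\psi_*=\psi$. If $d<\infty$, then $\phi(\lambda)=d\lambda-\int(1-e^{-\lambda z})m(dz)$, so
$$\psi_*(\lambda)=\int(1-e^{-\lambda z})(\nu+am)(dz).$$
In both cases $\psi_*$ is a non-zero Bernstein function. Define
$$w_t=v_t(1),\qquad G(t)=F(w_t).$$

If Grey's condition holds, set $\kappa=\infty$ and $S\equiv0$. If it fails, define $\Lambda_t\ge1$ by $\int_1^{\Lambda_t}du/\phi(u)=t$, and set
$$\kappa=\psi_*(\infty)\in(0,\infty],\qquad S(t)=\exp\Big(-\int_0^t\psi_*(\Lambda_s)\,ds\Big).$$
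When finite, $\kappa$ is the jump rate of the process at its rest point $a$.

Let $\bar x=F'(0+)\in(0,\infty]$ be the mean of $\pi$. We write $f\asymp g$ if $f/g$ stays between two positive constants for large $t$. These constants may depend on the starting points. Constants denoted by $C$ depend on neither time nor the starting points.

**Theorem 1.** Assume (E). For all $x,y,t\ge0$,
$$D_t(x,y)\le C(1+|x-y|)\,(w_t+S(t)),$$
and $D_t(x,y)\asymp w_t+S(t)$ whenever $x\ne y$. In particular, $\eta P_t\to\pi$ in total variation for every initial law $\eta$.

If $b=0$, then with or without (E),
$$D_t(x,y)\le C(1+|x-y|)\,w_t\le \frac{C(1+|x-y|)}{1+\phi(1)t}.$$

**Theorem 2.** Assume (E), and let $x\neq\bar x$.

* **(a)** If $\kappa>b$, then $D_t(x)\asymp G(t)$. Moreover, every initial law $\eta$ satisfies
$$D(\eta P_t,\pi)\le C\Big(G(t)+\int(1\wedge yw_t)\,\eta(dy)\Big).$$
* **(b)** If $\kappa\le b$ and $\int_{z>1}z^{\kappa/b}\nu(dz)<\infty$, then $D_t(x)\asymp S(t)$.
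* **(c)** If $\kappa\le b$, put $R(t)=\max_{0\le s\le t}S(s)G(t-s)$. For some $c_x>0$ and all large $t$,
$$c_xR(t)\le D_t(x)\le C(1+x)(1+t)R(t).$$
If in addition $\liminf_{t\to\infty} G(t+1)/G(t)>e^{-\kappa}$, then $D_t(x)\asymp G(t)$.
* **(d)** If $G(t+1)/G(t)\to1$, which always holds when $b=0$, then $\bar x=\infty$ and $D_t(x)/G(t)\to1$.

The upper bounds on $D_t(x)$ in (a)–(c) hold for all $x,t\ge0$, with a constant of the form $C(1+x)$.

**Corollary 3.** Assume (E). Let
$$p=\sup\Big\{r\in[0,1]:\int_{z>1}z^r\nu(dz)<\infty\Big\},\qquad \gamma=\min\{\kappa,\,bp\}.$$
Then $D_t(x)\le C(1+x)e^{-\gamma't}$ for each $\gamma'<\gamma$, and
$$\liminf_{t\to\infty}-\tfrac1t\log D_t(x)=\gamma\qquad(x\ne\bar x).$$
The process is exponentially ergodic in total variation **if and only if** $b>0$ and $\int_{z>1}z^\varepsilon\nu(dz)<\infty$ for some $\varepsilon>0$. Otherwise $D_t(x)$ decays exponentially for no $x$.

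**Proposition 4.** For $t>0$, $P_t$ is strong Feller if and only if $\kappa=\infty$.

Parts (a) and (b) of Theorem 2 give the exact order whenever $\nu$ has a first moment. In the remaining part of case (c) we determine the order only up to a factor $1+t$. The point $\bar x$ must be excluded from the lower bounds: for the Cox–Ingersoll–Ross diffusion, the first-order term of the Laguerre expansion vanishes there.

For $b>0$, the bounds $bu\le\phi(u)\le\phi(1)u$ on $[0,1]$ give
$$G(t)\asymp w_t+\int_{z>1}\log(1+zw_t)\,\nu(dz).$$

**Example 1 (a logarithmic moment is not enough).** Take $\phi(\lambda)=\lambda+\lambda^2$ and $\beta=0$. Let $\nu$ be the probability measure with $\nu((z,\infty))=(\log z)^{-1-\alpha}$ for $z\ge e$, where $\alpha>0$. All hypotheses of [7, Theorem 5.7] hold. But $\psi(\lambda)\sim(\log\frac1\lambda)^{-1-\alpha}$ as $\lambda\downarrow0$, so $G(t)\sim t^{-\alpha}/\alpha$. Theorem 2(d) gives
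$$D_t(x)\sim t^{-\alpha}/\alpha .$$
The proof in [7] uses the inequality $\log(1+uv)\le C\min\{u,\log(1+v)\}+Cu\log(1+v)$, which fails for $u=1/v\to0$.

**Example 2 (Hawkes intensity).** Take $\phi(\lambda)=d\lambda-(1-e^{-\lambda})$ with $d>1$, and $\psi(\lambda)=\beta\lambda$. Here $m=\delta_1$, so Grey's condition and the regularity conditions of [5, 11] fail. For $x\ne\beta/(d-1)$, Theorem 2 gives
$$D_t(x)\asymp \exp\big(-\min\{d-1,\ \beta/d\}\,t\big).$$
There is no polynomial correction when the two exponents coincide.

**Example 3 (critical processes).** For $\phi(\lambda)=\lambda^{1+\alpha}$ with $0<\alpha<1$ and $\psi(\lambda)=\lambda$, we get $D_t(x)\sim(\alpha t)^{1-1/\alpha}/(1-\alpha)$. For $\phi(\lambda)=\lambda\log(1+\lambda)$, Theorem 1 improves the two-point bound $t^{-1/2}\log t$ of [5] to $t^{-1}$.

**Method.** Above a time-dependent scale, the Lévy measure of $P_t(0,\cdot)$ dominates that of a mixture of exponential laws, up to an error of bounded mass. The error need not be small. A compound Poisson law has a convolution inverse, so the error costs only a constant factor.

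## 2. Preliminaries

### 2.1 The flow

We use these standard facts [13, Chapter 3]. Each $v_t$ is a Bernstein function, and
$$\int_{v_t(\lambda)}^\lambda\frac{du}{\phi(u)}=t,\qquad \partial_\lambda v_t(\lambda)=\frac{\phi(v_t(\lambda))}{\phi(\lambda)} .$$
Let $Q_t(x,\cdot)$ be the law with Laplace transform $e^{-xv_t}$, and let $\mu_t=P_t(0,\cdot)$. Then $P_t(x,\cdot)=\mu_t*Q_t(x,\cdot)$, and hence
$$D_t(x,y)\le D_t(|x-y|,0). \tag{1}$$
The law $\mu_t$ is infinitely divisible, and $\mu_s$ is a convolution factor of $\mu_t$ for $s\le t$.

The function $\phi(u)/u$ is concave and nondecreasing, with limits $b$ and $d$. Therefore $w_t=e^{-(b+o(1))t}$, and for each $b'>b$,
$$e^{-\phi(1)t}\le w_t\le e^{-bt},\qquad w_{t-s}\le Ce^{b's}w_t\quad(0\le s\le t). \tag{2}$$
Concavity also gives $\phi(u)\ge\phi(1)u^2$ on $[0,1]$, so $w_t\le(1+\phi(1)t)^{-1}$.

Under Grey's condition, $v_t(\infty)<\infty$ for $t>0$, and $v_t(\infty)=w_{t-T}$ for $t\ge T:=\int_1^\infty du/\phi(u)$. If Grey's condition fails, then $v_t(\infty)=\infty$ and
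$$v_t(\Lambda_s)=w_{t-s}\ \ (s\le t),\qquad \Lambda_s\ge e^{\phi(1)s},\qquad S(s)=\exp\Big(-\int_1^{\Lambda_s}\frac{\psi_*}{\phi}\Big),\qquad -\frac{\log S(s)}s\to\kappa . \tag{3}$$

Under (E), $F$ is concave because $\psi/\phi$ is nonincreasing. Using also $1\wedge y\le2(1-e^{-y})$, we get
$$G(t)\ge F(1)w_t,\qquad \frac{G(t+1)}{G(t)}\ge\frac{w_{t+1}}{w_t}\to e^{-b},\qquad \int(1\wedge yw_t)\,\pi(dy)\le2G(t). \tag{4}$$

### 2.2 A norm on Laplace transforms

A hat denotes the Laplace transform of a measure or function. For a finite signed measure $\zeta$ on $[0,\infty)$, write $\|\hat\zeta\|=\|\zeta\|$ for the total mass of $|\zeta|$. Thus $D(P,Q)=\frac12\|P-Q\|$. We use three properties.

* **(N1)** $\|fg\|\le\|f\|\,\|g\|$.
* **(N2)** $\|f\circ v_t\|\le\|f\|$, since $\hat\zeta\circ v_t$ is the transform of $\zeta Q_t$.
* **(N3)** If $f_n\to f$ pointwise on $(0,\infty)$ and $\liminf\|f_n\|<\infty$, then $f$ is the transform of a finite signed measure and $\|f\|\le\liminf\|f_n\|$. This follows from weak-* compactness in $C_0[0,\infty)^*$.

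### 2.3 The Lévy measure of $\mu_t$

Let $W$ be the scale function of $\phi$; see [2, Chapter VII] and [10, Sections 2–3]. It vanishes on $(-\infty,0)$, is continuous and nondecreasing on $[0,\infty)$, and is positive and log-concave on $(0,\infty)$. It satisfies
$$\hat W=1/\phi,\qquad W(0)=1/d,\qquad W(\infty)=1/b .$$
If $\phi(\lambda)=b\lambda$, then $W=1/b$ on $[0,\infty)$. With $W'$ the right derivative, define
$$k(x)=\beta W'(x)+\int\big(W(x)-W(x-z)\big)\,\nu(dz),\qquad x>0 .$$
Then $\hat k=\psi/\phi-a=\psi_*/\phi$. Under (E), $k(x)/x$ is the Lévy density of $\pi$, as found by Keller-Ressel and Mijatović [8].

**Lemma 5.**

1. For each $K<\psi_*(\infty)$ there is $\delta\in(0,1)$ such that $k\ge KW$ on $(0,\delta]$.
2. If $\kappa\le b$, then after a change on a null set, $0\le k\le bW\le1$ and $k$ has total variation at most $2$.
3. Let $M_t$ be the Lévy measure of $\mu_t$. Then $k(x)\,dx/x=M_t+\rho_t$ for a nonnegative measure $\rho_t$ on $(0,\infty)$. If $\Lambda\ge1$ and $v_t(\Lambda)\le1$, then
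$$\rho_t\big((1/\Lambda,1]\big)\le5\int_{w_t}^2\frac{\psi(u)}{\phi(u)}\,du .$$

*Proof.* 1. The function $q=W'/W$ is nonincreasing, and
$$k(x)\ge\big(\beta q(x)+\nu((x,\infty))\big)W(x).$$
If $d=\infty$, then $W(0)=0$, so $q(0+)=\infty$. If $d<\infty$, then
$$W'(0+)=\lim_{\lambda\to\infty}\lambda\Big(\frac\lambda{\phi(\lambda)}-\frac1d\Big)=\frac{m((0,\infty))}{d^2},$$
so $q(0+)=m((0,\infty))/d$. In both cases $\beta q(x)+\nu((x,\infty))\to\psi_*(\infty)$ as $x\downarrow0$.

2. Here $\psi_*(\lambda)=\int(1-e^{-\lambda z})\nu_*(dz)$ for a measure $\nu_*$ of mass $\kappa$. Comparing transforms gives $k=\kappa W-\nu_**W$ almost everywhere. Both terms are nondecreasing, and $0\le\nu_**W\le\kappa W\le bW\le1$.

3. The Laplace exponent of $\mu_t$ is $\Phi_t(\lambda)=\int_{v_t(\lambda)}^\lambda\psi/\phi$. Hence
$$\Phi_t'(\lambda)+\frac{\psi(v_t(\lambda))}{\phi(\lambda)}=a+\hat k(\lambda). \tag{5}$$
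The functions $\psi(v_t(\lambda))/\lambda$ and $\lambda/\phi(\lambda)$ are completely monotone. The first is a Bernstein function divided by $\lambda$, and the second is the transform of the Stieltjes measure of $W$. So their product is $\hat\zeta$ for a nonnegative measure $\zeta$. By (5),
$$xM_t(dx)+\zeta(dx)=k(x)\,dx\quad\text{on }(0,\infty).$$
Put $\rho_t(dx)=\zeta(dx)/x$. On $(1/\Lambda,1]$ we have $e^{-x}-e^{-2\Lambda x}\ge e^{-1}-e^{-2}>1/5$. Therefore
$$\rho_t\big((1/\Lambda,1]\big)\le5\int_1^{2\Lambda}\hat\zeta(u)\,du=5\int_{w_t}^{v_t(2\Lambda)}\frac\psi\phi .$$
Finally, $v_t(2\Lambda)\le2$ by concavity. ∎

We also need an elementary inequality. For a Borel function $f\ge0$ and $\Lambda\ge1$,
$$\int_1^\Lambda\hat f(u)\,du=\int_0^\infty\frac{e^{-x}-e^{-\Lambda x}}{x}f(x)\,dx\le\sup_{(0,1]}f+\int_{1/\Lambda}^1\frac{f(x)}x\,dx+\hat f(1). \tag{6}$$
It follows by splitting the integral at $1/\Lambda$ and at $1$.

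## 3. A smoothing lemma

We use the following case of Steutel's theorem [16, Theorem 51.12]. Let $\theta:(0,\infty)\to[0,1]$ be Borel with compact support. Then the compound Poisson law with Lévy density $\int_0^\infty e^{-ux}\theta(u)\,du$ is a mixture of $\delta_0$ and exponential laws. In particular, it has a nonincreasing density on $(0,\infty)$.

**Lemma 6.** Let $g,j:(0,\infty)\to[0,1]$ be Borel. Assume that $g=0$ on $(1,\infty)$, that $g+j\le1$, and that $g+j$ has total variation at most $4$. Put
$$J(\lambda)=\exp\Big(-\int_1^\lambda\hat j(u)\,du\Big).$$
Let $\varepsilon>0$, and let $\mu$ be an infinitely divisible law on $[0,\infty)$ with Lévy measure $M$. Assume that $g(x)\,dx/x\le M+\rho$ on $(\varepsilon,\infty)$, where $\rho\ge 0$ has mass at most $A$. Then for all $h\ge0$,
$$\big\|\hat\mu(\lambda)J(\lambda)(1-e^{-h\lambda})\big\|\le C_0\,e^{2A}\Big(1+\frac h\varepsilon\Big)J(1/\varepsilon)\exp\Big(-\int_\varepsilon^\infty\frac{g(x)}x\,dx\Big),$$
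where $C_0$ is an absolute constant.

*Proof.* Since $1-e^{-h\lambda}=(1-e^{-h\lambda/n})\sum_{i=0}^{n-1}e^{-ih\lambda/n}$, it suffices to treat $0<h\le\varepsilon$. Fix $N>\max\{1,\varepsilon\}$. Put
$$\ell=(g+j)1_{(\varepsilon,N]},\qquad I=\int_0^\infty\frac{\ell(x)}x\,dx .$$
The total variation of $\ell$ is at most $6$.

*Step 1: a comparison law.* Let $\xi$ be the compound Poisson law with Lévy density
$$n(x)=\int_0^\infty e^{-ux}\ell(1/u)\,du .$$
Then
$$\hat\xi(1/\varepsilon)=\exp\Big(-I+\int_0^{1/\varepsilon}\frac{\ell(1/u)}{u+1/\varepsilon}\,du\Big)\le2e^{-I}.$$
By Steutel's theorem, $\xi$ consists of an atom at $0$ and a nonincreasing density. Hence
$$\|\xi-\xi*\delta_h\|=2\xi([0,h])\le2e\,\hat\xi(1/\varepsilon)\le4e^{1-I}. \tag{7}$$

*Step 2: comparing Lévy measures.* We have $xn(x)=\int_0^\infty e^{-r}\ell(x/r)\,dr$. The bound on the variation of $\ell$ gives
$$\int_0^\infty|\ell(x/r)-\ell(x)|\,\frac{dx}x\le6|\log r|.$$
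Therefore
$$\int_0^\infty\Big|n(x)-\frac{\ell(x)}x\Big|\,dx\le6\int_0^\infty e^{-r}|\log r|\,dr\le12 .$$
Let $\chi_N$ be the driftless infinitely divisible law with Lévy density $j(x)/x$ on $(0,N]$. By the last bound and the hypothesis, adding a suitable measure $\rho'\ge0$ of mass $A'\le A+12$ to the Lévy measure of $\mu*\chi_N$ makes it dominate $n(x)\,dx$. Thus
$$\hat\mu\,\hat\chi_N\,e^{\hat\rho'-A'}=\hat\xi\,\hat\eta$$
for some probability measure $\eta$. By (N1), $\|e^{A'-\hat\rho'}\|\le e^{2A'}$. So (7) yields
$$\big\|\hat\mu\,\hat\chi_N\,(1-e^{-h\lambda})\big\|\le4e^{25}e^{2A}e^{-I}. \tag{8}$$

*Step 3: letting $N\to\infty$.* Since $j\le1$,
$$\int_0^N(1-e^{-x/\varepsilon})\frac{j(x)}x\,dx\le1+\int_\varepsilon^N\frac{j(x)}x\,dx .$$
Hence
$$e^{-I}\le e\,\hat\chi_N(1/\varepsilon)\exp\Big(-\int_\varepsilon^\infty \frac{g(x)}x\,dx\Big).$$
Also $\hat\chi_N(\lambda)/\hat\chi_N(1)\to J(\lambda)$ for every $\lambda>0$. Divide (8) by $\hat\chi_N(1)$ and apply (N3). ∎

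## 4. Upper bounds for two starting points

Put $\omega_t(h)=\|\mu_t-\mu_t*\delta_h\|\le2$.

**Lemma 7.** Suppose Grey's condition fails. Under (E), for each $K\in(0,\kappa)$ and all $t,h\ge0$,
$$\omega_t(h)\le C\Big[e^{-\phi(1)t}+e^{-Kt}+(1-e^{-h})+\int_0^te^{-Ks}(1-e^{-\Lambda_sh})\,ds\Big]. \tag{9}$$
Without (E), (9) still holds for some $K>0$.

*Proof.* Fix $K\in(0,\kappa)$ and take $\delta$ from Lemma 5(1). If $K<d$, decrease $\delta$ so that $KW\le1$ on $(0,\delta]$. Put $g=(1\wedge KW)1_{(0,\delta]}$, so that $g\le k$.

On $(0,\delta]$ we have $g=1$ if $K\ge d$, and $g=KW$ if $K<d$. In the second case apply (6) with $f=W$. In both cases we obtain
$$\exp\Big(-\int_{1/\Lambda_s}^\infty\frac{g(x)}x\,dx\Big)\le C(\Lambda_s^{-1}+e^{-Ks}).$$
Apply Lemma 6 with $\mu=\mu_s$, $j=0$ and $\varepsilon=1/\Lambda_s$, using Lemma 5(3). For $s\le t$ and $h\le1/\Lambda_s$ this gives
$$\omega_t(h)\le\omega_s(h)\le C\exp\Big(10\int_{w_s}^2\frac\psi\phi\Big)(\Lambda_s^{-1}+e^{-Ks}).$$

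Under (E) the exponential factor is bounded. Without (E) it is $e^{o(s)}$, because $\int_{w_s}^1\psi/\phi=\int_0^s\psi(w_r)\,dr$ and $w_r\to0$. As $\Lambda_s^{-1}\le e^{-\phi(1)s}$, it can then be absorbed by decreasing $K$. In either case,
$$\omega_t(h)\le C(\Lambda_s^{-1}+e^{-Ks})\qquad(s\le t,\ h\le1/\Lambda_s).$$

For $h\le1/\Lambda_t$, take $s=t$ to get (9). For $h\ge1$, (9) is trivial. Otherwise $h=1/\Lambda_r$ for some $r\in(0,t)$. Take $s=r$, and use $h\le2(1-e^{-h})$ and
$$e^{-Kr}=e^{-Kt}+K\int_r^te^{-Ks}ds\le e^{-Kt}+2K\int_0^te^{-Ks}(1-e^{-\Lambda_sh})\,ds.\qquad∎$$

**Proposition 8.** Suppose either that (E) holds and $\kappa>b$, or that $b=0$. Then $D_t(x,0)\le C(1+x)w_t$.

*Proof.* Let $Z$ have law $Q_t(x,\cdot)$. Then $2D_t(x,0)\le\mathbb E\,\omega_t(Z)$.

Under Grey's condition we argue as in [15]. For $t\ge T$,
$$D_t(x,0)\le\mathbb P(Z>0)\le xw_{t-T}\le Cxw_t .$$
For $t\le T$ the claim is trivial.

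If Grey's condition fails, (9) holds with some $K>b$. Since $\mathbb E(1-e^{-\lambda Z})\le xv_t(\lambda)$, we get
$$D_t(x,0)\le C\Big[e^{-\phi(1)t}+e^{-Kt}+xw_t+x\int_0^te^{-Ks}w_{t-s}\,ds\Big].$$
Now apply (2) with $b<b'<K$. ∎

At $\kappa=b$, averaging $\omega_t$ can lose a factor $t$. We avoid this by using the function
$$B(\lambda)=\exp\Big(b\int_1^\lambda\frac{du}{\phi(u)}\Big),$$
which is familiar from the spectral theory of CBI semigroups (see [4]). It satisfies
$$B(v_t(\lambda))=e^{-bt}B(\lambda),\qquad B(w_t)=e^{-bt},\qquad B(\Lambda_s)=e^{bs}.$$

**Proposition 9.** Suppose (E) holds and $\kappa\le b$. For $0\le s\le t$ and $x\ge0$,
$$D_t(x,0)\le C\,S(s)\,(1+xw_{t-s}).$$

*Proof.* First apply Lemma 6 with $\mu=\delta_0$, $g=0$, $j=bW$, $\varepsilon=1/w_{t-s}$ and $h=x$. Here $J=1/B$. So the function $f(\lambda)=(1-e^{-x\lambda})/B(\lambda)$ satisfies
$$\|f\|\le C(1+xw_{t-s})\,e^{b(t-s)}. \tag{10}$$

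Next write $\Lambda=\Lambda_s$, and apply Lemma 6 with $\mu=\mu_t$, $g=k1_{(0,1]}$ and $\varepsilon=1/\Lambda$. Lemma 5(3) allows $A=5F(2)$. By (6) with $f=k$, and by (3),
$$\exp\Big(-\int_{1/\Lambda}^1\frac{k(x)}x\,dx\Big)\le CS(s).$$
By Lemma 5(2), both $j=0$ and $j=1-bW$ are admissible. The second choice gives $J(\lambda)=B(\lambda)/\lambda$. Thus, for all $h\ge0$,
$$\big\|\hat\mu_t\,(1-e^{-h\lambda})\big\|\le C(1+h\Lambda)S(s),\qquad
\Big\|\hat\mu_t\,\frac{B(\lambda)}\lambda(1-e^{-h\lambda})\Big\|\le C(1+h\Lambda)S(s)\frac{e^{bs}}\Lambda .$$
Integrate both against $\Lambda e^{-\Lambda h}\,dh$, which is justified by Riemann sums and (N3). This gives
$$\Big\|\hat\mu_t\,\frac\lambda{\lambda+\Lambda}\Big\|\le CS(s),\qquad
\Big\|\hat\mu_t\,B\,\frac\Lambda{\lambda+\Lambda}\Big\|\le CS(s)e^{bs}. \tag{11}$$

The transform of $P_t(0,\cdot)-P_t(x,\cdot)$ is
$$\hat\mu_t\,(1-e^{-xv_t})=\Big[\hat\mu_t\frac\lambda{\lambda+\Lambda}\Big](1-e^{-xv_t})+e^{-bt}\Big[\hat\mu_tB\frac\Lambda{\lambda+\Lambda}\Big](f\circ v_t).$$
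Since $\|1-e^{-xv_t}\|\le2$, the claim follows from (10), (11), (N1) and (N2). ∎

Proposition 8, Proposition 9 with $s=t$, and (1) prove all upper bounds in Theorem 1. Convergence from any initial law follows by dominated convergence from
$$D(\eta P_t,\pi)\le\iint D_t(x,y)\,\eta(dx)\,\pi(dy).$$

## 5. Lower bounds

Assume (E), and put
$$L(\lambda)=e^{a\lambda-F(\lambda)}=\exp\Big(-\int_0^\lambda\frac{\psi_*}\phi\Big).$$
If Grey's condition fails, then $L(\Lambda_s)=L(1)S(s)$. With $u=v_t(\lambda)$,
$$\int e^{-\lambda(z-a)}P_t(x,dz)=L(\lambda)\,e^{F(u)-xu},\qquad \int e^{-\lambda(z-a)}\pi(dz)=L(\lambda).$$

The test function $e^{-\lambda(z-a)}$ is at most $e^{au}$ on the supports of these laws. This is clear if $a=0$. If $a>0$, then $d<\infty$ and $v_s(\lambda)\ge e^{-ds}\lambda$. Since $\psi(r)\ge\beta r$, the transform of $P_t(x,\cdot)$ is at most $\exp(-a(1-e^{-dt})\lambda)$. So $P_t(x,\cdot)$ and $\pi=\pi P_t$ are carried by $[a-ae^{-dt},\infty)$. The claim follows from $\lambda e^{-dt}\le u$.

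Consequently, whenever $u=v_t(\lambda)\le1$,
$$D_t(x,y)\ge e^{-a}L(\lambda)\,|e^{-xu}-e^{-yu}|,\qquad D_t(x)\ge e^{-a}L(\lambda)\,|e^{F(u)-xu}-1|. \tag{12}$$

In the first inequality take $\lambda=1$, and also $\lambda=\Lambda_t$ if Grey's condition fails. This gives $D_t(x,y)\ge c_{x,y}(w_t+S(t))$ for $x\ne y$, and completes the proof of Theorem 1.

Now let $x\ne\bar x$. As $u\downarrow0$,
$$\frac{|e^{F(u)-xu}-1|}{F(u)}\to|1-x/\bar x|>0.$$
So there are $r_0,c>0$ such that $|e^{F(w_r)-xw_r}-1|\ge cG(r)$ for $r\ge r_0$. Let $t\ge r_0$. Taking $\lambda=1$ in (12) gives $D_t(x)\ge c_xG(t)$.

If Grey's condition fails, taking $\lambda=\Lambda_s$ gives $D_t(x)\ge c_xS(s)G(t-s)$ for $s\le t-r_0$. For $t-r_0\le s\le t$ we have $S(s)G(t-s)\le S(t-r_0)G(0)$, so the same bound holds with a smaller constant. We have shown that, for $x\ne\bar x$ and large $t$,
$$D_t(x)\ge c_x\big(G(t)+S(t)\big),\qquad\text{and}\qquad D_t(x)\ge c_xR(t)\ \text{ if }\kappa\le b. \tag{13}$$

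## 6. Proofs of the remaining results

### Proof of Theorem 2

The lower bounds in (a)–(c) follow from (13). For the upper bounds we use
$$D_t(x)\le D_t(x,0)+D_t(0),\qquad D_t(0)\le\int D_t(y,0)\,\pi(dy).$$

**(a)** Proposition 8 gives $D_t(y,0)\le C\big(w_t+(1\wedge yw_t)\big)$. Integrate against $\pi$ and against $\eta$, and use (4).

**(b) and (c).** Proposition 9 gives $D_t(x,0)\le C(1+x)S(t)$, so it remains to bound $D_t(0)$.

Let $s_y$ be the largest $s\in[0,t]$ with $yw_{t-s}\le1$, and let $s_y=0$ if there is none. Then $D_t(y,0)\le CS(s_y)$, by Proposition 9 in the first case and by $S(0)=1$ in the second. For $s\in(s_y,t]$ we have $1<yw_{t-s}\le ye^{-b(t-s)}$. Hence $t-s_y\le b^{-1}\log(1\vee y)$. Since $0\le-S'\le\kappa S$, we obtain
$$S(s_y)\le(1\vee y)^{\kappa/b}S(t),\qquad S(s_y)\le S(t)+\kappa\int_0^tS(s)\,1_{\{yw_{t-s}>1\}}\,ds. \tag{14}$$

For (b), by the first inequality it suffices to show that $\pi$ has a finite moment of order $r=\kappa/b\le1$. If $r=1$, then $\bar x=\psi'(0+)/b<\infty$. If $r<1$, the moment is a constant multiple of $\int_0^\infty(1-e^{-F(\lambda)})\lambda^{-1-r}d\lambda$. This is finite because
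$$\int_0^1F(\lambda)\lambda^{-1-r}d\lambda\le\frac1{br}\int_0^1\psi(u)u^{-1-r}du\le C\Big(\beta+\int (z\wedge z^r)\,\nu(dz)\Big)<\infty.$$

For (c), the second inequality in (14), together with (4), gives
$$D_t(x)\le C(1+x)S(t)+C\int_0^tS(s)G(t-s)\,ds. \tag{15}$$
This is at most $C(1+x)(1+t)R(t)$.

Suppose also that $\liminf G(t+1)/G(t)>e^{-\kappa}$. Then there are $K<K'<\kappa$ such that $G(t-s)\le Ce^{Ks}G(t)$ and $S(s)\le Ce^{-K's}$ for $0\le s\le t$. So (15) is at most $C(1+x)G(t)$.

**(d)** By (4), the hypothesis holds when $b=0$.

If $\bar x=\lim_{u\downarrow0}\psi(u)/\phi(u)$ were finite, we would have $b>0$ and $G(t+1)/G(t)\to e^{-b}<1$. So $\bar x=\infty$, and $w_t=o(G(t))$. The hypothesis also gives, for each $\epsilon>0$,
$$G(t-s)\le Ce^{\epsilon s}G(t)\qquad(0\le s\le t). \tag{16}$$
In particular, every exponentially decaying function is $o(G(t))$. By Theorem 1 it therefore suffices to treat $x=0$.

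For fixed $\lambda>0$ and large $t$, we have $v_t(\lambda)=w_{t+r}$ with $r=\int_\lambda^1du/\phi(u)$. Hence $F(v_t(\lambda))\sim G(t)$. Testing with $e^{-\lambda z}$ gives
$$D_t(0)\ge e^{-F(\lambda)}F(v_t(\lambda)).$$
Letting $t\to\infty$ and then $\lambda\downarrow0$ shows that $\liminf D_t(0)/G(t)\ge1$.

For the upper bound, let $Z$ have law $\pi Q_t$, whose transform is $e^{-F\circ v_t}$. Then $\pi=\mu_t*(\pi Q_t)$. Under Grey's condition,
$$D_t(0)\le\mathbb P(Z>0)\le G(t-T)\sim G(t).$$
If Grey's condition fails, we use $\omega_t\le2$ to write
$$D_t(0)\le\tfrac12\mathbb E\,\omega_t(Z)\le\mathbb E(1-e^{-Z})+\mathbb E\big[e^{-Z}\omega_t(Z)\big]\le G(t)+\mathbb E\big[e^{-Z}\omega_t(Z)\big].$$
For fixed $\lambda$,
$$\mathbb E\big[e^{-Z}(1-e^{-\lambda Z})\big]\le F(v_t(1+\lambda))-G(t)=o(G(t)).$$
For $\lambda=\Lambda_s$ with $s\le t$, the left side is also at most $G(t-s)$. Insert (9), and apply dominated convergence using (16) with $\epsilon=K/2$. This gives $\mathbb E[e^{-Z}\omega_t(Z)]=o(G(t))$. ∎

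### Proof of Corollary 3

We first show that
$$\liminf_{t\to\infty}-\tfrac1t\log G(t)=bp .$$
For $b=0$ this follows from $F(1)\ge G(t)\ge F(1)w_t$. Let $b>0$, and recall that $w_t=e^{-(b+o(1))t}$.

If $0<r<p$, then $\psi(u)\le Cu^r$ on $[0,1]$, so $F(\lambda)\le C\lambda^r$ there. Conversely, for $\lambda\le1$,
$$F(\lambda)\ge\frac{\lambda\psi(\lambda)}{\phi(\lambda)}\ge\frac{\psi(\lambda)}{\phi(1)}\ge c\,\big(\lambda+\nu((1/\lambda,\infty))\big).$$
So $F(\lambda)=O(\lambda^r)$ as $\lambda\downarrow0$ forces $r\le1$ and $\nu((z,\infty))=O(z^{-r})$, hence $r\le p$. This proves the claim.

The upper bound on $D_t(x)$ now follows from Theorem 2(a), (15) and (3). Its optimality follows from (13) and (3).

Finally, $\gamma>0$ exactly when $b>0$ and $p>0$. If $\gamma=0$, then $\bar x=\infty$, so no starting point is exceptional. ∎

### Proof of Proposition 4

Under Grey's condition, $D_t(x,y)\le|x-y|\,v_t(\infty)$ as in [15]. So assume that Grey's condition fails, which means $v_s(\infty)=\infty$ for all $s$.

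Suppose $\kappa=\infty$. We show that $M_t$ has infinite mass.

* If $a=0$, then $\mu_t$ has no drift by (5), and $M_t$ has mass $\Phi_t(\infty)=t\psi(\infty)=\infty$.
* If $a>0$, then $d<\infty$, $\beta>0$, and $m$ or $\nu$ is infinite. Variation of constants gives
$$v_s(\lambda)-e^{-ds}\lambda=\int_0^se^{-d(s-r)}\int(1-e^{-v_r(\lambda)z})\,m(dz)\,dr .$$
Hence
$$\Phi_t(\lambda)-a(1-e^{-dt})\lambda=\int_0^t\Big[\beta\big(v_s(\lambda)-e^{-ds}\lambda\big)+\int(1-e^{-v_s(\lambda)z})\,\nu(dz)\Big]ds .$$
As $\lambda\to\infty$, this expression is $o(\lambda)$ and tends to $\infty$. So $M_t$ is again infinite.

By Lemma 5(3), $M_t$ is absolutely continuous. An infinitely divisible law with an infinite, absolutely continuous Lévy measure has a density [16, Theorem 27.7]. Thus $\omega_t(h)\to0$ as $h\to0$. By (1),
$$D_t(x,y)\le\int\omega_t(h)\,Q_t(|x-y|,dh)\to0\quad\text{as }|x-y|\to0,$$
so $P_t$ is strong Feller.

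Suppose $\kappa<\infty$. For $x\ge a$,
$$\int e^{-\lambda(z-a)}P_t(x,dz)=\exp\Big(-(x-a)v_t(\lambda)-\int_0^t\psi_*(v_s(\lambda))\,ds\Big).$$
Letting $\lambda\to\infty$ gives $P_t(a,\{a\})=e^{-\kappa t}>0$, while $P_t(x,\{a\})=0$ for $x>a$. So $P_t1_{\{a\}}$ is discontinuous. ∎
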